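\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Exact KdV reduction and long-time approximation of the Fokas-Lenells equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The asymptotic reduction of the Fokas-Lenells equation to the Korteweg-de Vries (KdV) equation is shown to be the leading term of an exact one. On every modulationally stable background, focusing or defocusing, an injective map sends two uncoupled flows of the KdV hierarchy to global smooth solutions of the Fokas-Lenells equation. No smallness is required. It follows that any two Schwartz solutions of KdV, with wavelength $\eps^{-1}$ and amplitude $\eps^2$, approximate an exact solution with relative error $O(\eps^2+\eps^5|t|)$ in every Sobolev norm. The approximation thus lasts for $|t|\ll\eps^{-5}$, far beyond the KdV time $\eps^{-3}$. On two special backgrounds one of the waves lasts for $|t|\ll\eps^{-7}$, and dark and antidark multisolitons last for all time.

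\medskip\noindent
{\em Keywords:} Fokas-Lenells equation, KdV hierarchy, Riemann-Hilbert problem, long waves, dark and antidark solitons.\\
2020 Math Subject Classification: 35C08, 35C20, 35Q15, 35Q53, 35Q55.
\end{abstract}

\section{Introduction}

Multiple scales expansions often turn one integrable equation into another \cite{zk}. For long waves of small amplitude on a stable background, the usual outcome is the Korteweg-de Vries (KdV) equation. Such a calculation leaves two questions open. One is how long the reduced equation describes actual solutions. The other is whether an exact relation lies behind it, like Miura's map between the modified KdV and KdV equations \cite{miura}.

We address both questions for the Fokas-Lenells (FL) equation \cite{fokas,lf}, an integrable extension of the nonlinear Schr\"odinger (NLS) equation. Horikis \cite{horikis} reduced it formally to KdV on a stable continuous wave. He obtained approximate dark solitons and, in the focusing case, antidark ones, without an error estimate. Exact multisolitons on a background were found in Refs.~\cite{veks,matsuno}, and inverse scattering with nonzero boundary conditions was studied in Ref.~\cite{zhao}. We know of no earlier proof that the KdV approximation is valid for this equation. The spectral problem is not self-adjoint, and the dispersion relation has a pole at a finite wavenumber.

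More is known for other models. The KdV limit of the defocusing NLS equation was justified in Refs.~\cite{bgss,cr}. Wegner \cite{wegner} recently compared the NLS and KdV hierarchies through their transmission coefficients. The good Boussinesq equation is treated in Refs.~\cite{hj,hg}. The error bounds of Refs.~\cite{bgss,hj} grow exponentially in the slow time, so they extend the KdV time scale by a logarithm.

Here we first construct an exact reduction, which contains two KdV waves at once and is not restricted to small amplitudes (Theorem~\ref{th1}). We then deduce an error bound for arbitrary Schwartz KdV solutions that grows only linearly in time (Theorem~\ref{th2}). Finally we show that this bound is attained, and that the approximate solitons of Ref.~\cite{horikis} stay close to exact solutions forever.

Several of the tools are borrowed. The construction is a Zakharov-Shabat dressing \cite{zs} on closed contours (compare \cite{bm}), in which KdV eigenfunctions play the part of local parametrices \cite{dkmvz}. Superposition of KdV solutions through Riemann-Hilbert problems appears in Ref.~\cite{td}. Solvability follows Zhou's scheme \cite{zhou}; see Ref.~\cite{ps} for the derivative NLS equation. We also use potentials that are reflectionless at high energy \cite{kotani}, the positivity of the Marchenko operator \cite{gr}, and comparison of commuting flows as in Ref.~\cite{kv}.

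\section{Stability and exact reduction}

The FL equation is
\begin{equation}
\ri u_t-\nu u_{tx}+\gamma u_{xx}+\sigma|u|^2(u+\ri\nu u_x)=0,
\label{fl}
\end{equation}
with real $\gamma,\nu\neq0$ and $\sigma=\pm1$. For a continuous wave of amplitude $\rho_0>0$, put
\[
u=\rho_0\ue^{\ri\tau}w(y,\tau),\qquad y=\frac x\nu+\frac{\gamma t}{\nu^2},\qquad
\tau=\sigma\rho_0^2t,\qquad a=\frac{\sigma\gamma}{\nu^2\rho_0^2}.
\]
Then Eq.~(\ref{fl}) becomes
\begin{equation}
m=w+\ri w_y,\qquad \ri m_\tau+(|w|^2+a-1)m-aw=0,
\label{fln}
\end{equation}
and the continuous wave is $w=1$. The equation is defocusing for $a<0$ and focusing for $a>0$. The stability criterion of Ref.~\cite{horikis} reads $a<1/2$, which we assume throughout. Set
\[
b=\sqrt{1-2a},\qquad z_\pm=1\pm b,\qquad\text{so that } z_+z_-=2a .
\]

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices and $M(w)=\left(\begin{smallmatrix}0&-\ri w\\ \ri\bar w&0\end{smallmatrix}\right)$. The two equations (\ref{fln}) are the coefficients of $z$ and $z^{-1}$ in the $(1,2)$ entry of $U_\tau-V_y+[U,V]=0$, where
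\begin{equation}
U=\ri\Big(\frac a{z^2}+\frac12\Big)\sigma_3+\frac{M(m)}z,\qquad
V=\ri\Big(\frac{z^2}4+\frac{|w|^2+a-1}2\Big)\sigma_3+\frac z2M(w).
\label{lax}
\end{equation}
Denote these matrices at $w=1$ by $U_0,V_0$. Then $V_0=\frac12z^2U_0$ and $U_0^2=-EI$, where
\[
E=(a\zeta+\tfrac12)^2-\zeta=\frac{(z^2-z_+^2)(z^2-z_-^2)}{4z^4},\qquad \zeta=z^{-2}.
\]
Solving for $\zeta$ gives two branches, and we define
\begin{equation}
\zeta_\pm(E)=\frac{1-a\mp\varrho}{2a^2},\qquad
c_\pm(E)=\frac1{2\zeta_\pm(E)},\qquad \varrho=\sqrt{b^2+4a^2E}.
\label{branches}
\end{equation}
A linear wave of wavenumber $2p$ has velocity $-c_\pm(p^2)$ in $y$. Differentiation gives
\begin{equation}
c_\pm(0)=\frac{z_\pm^2}2,\qquad c_\pm'=\pm\frac{2c_\pm^2}{\varrho},\qquad
c_\pm''=\frac{4c_\pm^2}{\varrho^3}\,(2c_\pm\varrho\mp a^2).
\label{cder}
\end{equation}

Introduce the slit planes
\[
\mathcal O_-=\mathbb C\setminus(-\infty,-b^2/4a^2],\qquad
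\mathcal O_+=\mathcal O_-\setminus[1/4,\infty).
\]
For $j=\pm$, the function $\zeta_j$ is injective on $\mathcal O_j$ and avoids $(-\infty,0]$. The ranges of $\zeta_+$ and $\zeta_-$ are disjoint. Hence $Z_j=\operatorname{sign}(z_j)\,\zeta_j^{-1/2}$ is conformal, with $Z_j(0)=z_j$. The four sets $\pm Z_j(\mathcal O_j)$ are disjoint and miss the imaginary axis. The function $\beta=a\zeta+\frac12+z^{-1}$ vanishes only at $-z_\pm$. On $Z_j(\mathcal O_j)$ we therefore have
\begin{equation}
U_0=SLS^{-1},\qquad L=\begin{pmatrix}0&1\\-E&0\end{pmatrix},\qquad
S=\begin{pmatrix}1&-\ri/\beta\\1&\ri/\beta\end{pmatrix}.
\label{S}
\end{equation}
So near each of $z_\pm$ the background spectral problem is the free Schr\"odinger equation. The idea is to insert a potential at each of these two points.

\subsection{The KdV hierarchy}

Let $q$ be a real Schwartz function. The equation $-\psi_{yy}+q\psi=p^2\psi$ has Jost solutions $\psi=\ue^{\ri py}f(y,p)\sim\ue^{\ri py}$ at $+\infty$ and $\tilde\psi\sim\ue^{-\ri py}$ at $-\infty$, holomorphic for $\im p>0$. For real $p$,
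\[
\mathsf T(p)\tilde\psi(p)=\psi(-p)+R(p)\psi(p).
\]
The left side has simple poles at finitely many points $\ri\kappa_n$, with residues $\ri\mu_n\psi(\ri\kappa_n)$, $\mu_n>0$. The scattering data are $(R,\kappa_n,\mu_n)$. Here $R$ is Schwartz, $|R|<1$ for $p\ne0$, and $\log(1-|R|)$ is integrable.

We call $q$ {\em band-limited} if $R$ has compact support. In that case $\Sigma(q)$ denotes the smallest interval containing $0$, all $-\kappa_n^2$, and all $p^2$ with $p\in\operatorname{supp}R$. We use three classical facts \cite{marchenko,dt,zf}.

\begin{enumerate}
\item[(i)] Let $\vartheta(p)=p\,c(p^2)$, where $c$ is a real polynomial or, for band-limited $q$, a real-analytic function near $\Sigma(q)$. Then $(R\ue^{2\ri s\vartheta},\kappa_n,\mu_n\ue^{2\ri s\vartheta(\ri\kappa_n)})$ are the data of a unique real Schwartz potential. It has the same $\mathsf T$, and its Jost solutions are smooth in $s$. We call this the {\em flow with symbol $c$}. These flows commute, and their symbols add. The symbol $1$ gives translation, and $4E$ gives the KdV equation $q_s=6qq_y-q_{yyy}$.

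\item[(ii)] Replacing $R$ by $\chi R$ again gives the data of a real Schwartz potential, if $\chi$ is smooth, even, compactly supported, $0\le\chi\le1$, and $\chi=1$ near $0$. Indeed, $\mathsf T$ is multiplied by a smooth nonvanishing factor. The conditions at $p=0$ in Marchenko's characterization persist, and both reflection coefficients remain Schwartz.

\item[(iii)] The conserved integrals of KdV bound all Sobolev norms of $q$. Each is a linear combination of $\sum\kappa_n^{2l+3}$ and $\int p^{2l+2}\log(1-|R|^2)\,dp$. In particular,
$\int q^2=\frac{16}3\sum\kappa_n^3-\frac4\pi\int p^2\log(1-|R|^2)\,dp$.
\end{enumerate}

Let $q$ be band-limited. The Fourier transform of the Marchenko equation is
\begin{equation}
f(y,p)=1+\frac1{2\pi\ri}\int\frac{R(k)\ue^{2\ri ky}f(y,k)}{k+p}\,dk
-\ri\sum_n\frac{\mu_n\ue^{-2\kappa_ny}f(y,\ri\kappa_n)}{p+\ri\kappa_n}.
\label{cauchy}
\end{equation}
Thus $f$ is holomorphic for $p^2\notin\Sigma(q)$, infinity included, and there $\psi(p)=\mathsf T(-p)\tilde\psi(-p)$ if $\im p\le0$. It has no zeros in this set. For nonreal $p$, a zero would be a Dirichlet eigenvalue on a half-line, and these lie in $\Sigma(q)$. For real $p$, the Wronskian of $\psi$ and $\bar\psi$ is nonzero. At infinity, $f=1+f_1/(\ri p)+\cdots$ with $2f_{1y}=q$.

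Define
\begin{equation}
P=\begin{pmatrix}f(p)&f(-p)\\ f_y(p)+\ri pf(p)&f_y(-p)-\ri pf(-p)\end{pmatrix}
\begin{pmatrix}1&1\\ \ri p&-\ri p\end{pmatrix}^{-1}.
\label{P}
\end{equation}
This is a holomorphic function of $E=p^2\notin\Sigma(q)$. It is real for real $E$, has determinant one, and equals $\left(\begin{smallmatrix}1&0\\f_1&1\end{smallmatrix}\right)$ at infinity. Its first row is $(f^e,f^o/\ri p)$, where $e$ and $o$ denote the even and odd parts in $p$. By (\ref{cauchy}) and the Riemann-Lebesgue lemma, $P\to I$ locally uniformly as $y\to+\infty$.

\begin{lemma}\label{lem1}
Let $\Omega$ be an open ellipse, symmetric about the real axis and containing $\Sigma(q)$. Let $q$ evolve by the flow with symbol $c$, holomorphic near $\overline\Omega$. Then
\begin{equation}
P_y+PL=\begin{pmatrix}0&1\\q-E&0\end{pmatrix}P,\qquad P_s+cPL=AP,
\label{Peq}
\end{equation}
with $A$ holomorphic near $\overline\Omega$. Moreover,
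\begin{equation}
q_s=\frac1{\pi\ri}\,\partial_y\oint_{\partial\Omega}c(E)f(p)f(-p)\,dE .
\label{hier}
\end{equation}
\end{lemma}

\begin{proof}
The first equation is the Schr\"odinger equation. For $\im p\ge0$, let $\Phi$ be the Wronski matrix of $\ue^{\ri s\vartheta}\psi$ and $\ue^{-\ri s\vartheta}\mathsf T\tilde\psi$. Its determinant is $-2\ri p$. Put $A=\Phi_s\Phi^{-1}$. Off $\Sigma(q)$ this is the second equation in (\ref{Peq}).

Column operations independent of $s$ do not change $A$. For real $p$, one such operation turns the second solution into $\ue^{-\ri s\vartheta}\psi(-p)$. Hence $A(p)=A(-p)$, and $A$ has no jump across the positive $E$-axis. Another removes the pole at $\ri\kappa_n$. At $E=0$ we have $A=O(|E|^{-1/2})$, so this singularity is removable.

Finally, $A_{12}=(P_sP^{-1})_{12}+cf(p)f(-p)$. The first term is holomorphic outside $\Omega$ and equals $-f_{1s}/E+O(E^{-2})$ at infinity. Integrating over $\partial\Omega$ gives (\ref{hier}).
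\end{proof}

Since $f(p)f(-p)=1+q/2E+(3q^2-q_{yy})/8E^2+\cdots$, Eq.~(\ref{hier}) is the equation
\[
q_s=c(0)q_y+\tfrac14c'(0)(6qq_y-q_{yyy})+\cdots
\]
of the KdV hierarchy.

\subsection{The reduction}

Take band-limited $q_\pm$ with $\Sigma(q_j)\subset\mathcal O_j$. In other words, all $\kappa_n<b/2|a|$, and the reflection coefficient of $q_+$ is supported in $|p|<1/2$. Choose ellipses $\Omega_j\supset\Sigma(q_j)$ as in Lemma~\ref{lem1}, with closures in $\mathcal O_j$. Put $D_j=Z_j(\Omega_j)$, and let $\Gamma$ be the positively oriented boundary of the four domains $\pm D_j$. With $P_j$ the matrix (\ref{P}) of $q_j$, define
\[
J=SP_jS^{-1}\ \text{ on }\partial D_j,\qquad J(-z)=\sigma_3J(z)\sigma_3 .
\]
Then $\det J=1$. Since $\overline{S(\bar z)}=\sigma_1S(z)$, we also have $\overline{J(\bar z)}=\sigma_1J(z)\sigma_1$.

We seek a matrix $G$, holomorphic off $\Gamma$ and continuous up to each side, with
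\begin{equation}
G_{\rm out}=G_{\rm in}J\ \text{ on }\Gamma,\qquad G=I+G_1/z+\cdots\ \text{ at infinity},
\label{rh}
\end{equation}
and we set
\[
\mathcal M(q_+,q_-)=1+(G_1)_{12}.
\]
Because $J$ is holomorphic, this does not depend on the choice of ellipses.

\begin{theorem}\label{th1}
For every such pair, problem (\ref{rh}) has a unique solution for all $y$. The map $\mathcal M$ is injective, and $\mathcal M(q_+,q_-)\to1$ as $y\to+\infty$. If $q_\pm$ evolve in $\tau$ by the flows with symbols $c_\pm$, then $w=\mathcal M(q_+,q_-)$ is a smooth solution of Eq.~(\ref{fln}) on all of $\mathbb R^2$.
\end{theorem}

\begin{proof}
{\em Solvability.} Since $\det J=1$, the singular integral operator associated with (\ref{rh}) is Fredholm of index zero \cite{cg}. It suffices to show that a row vector $g=(g_1,g_2)$ with the same jump and $g(\infty)=0$ vanishes.

By the symmetries of $J$, the vectors $g(-z)\sigma_3$ and $\overline{g(\bar z)}\sigma_1$ solve the same problem. The first fact lets us assume that one component of $g$ is even and the other odd. By the second, the determinant
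\[
g_1(z)\overline{g_1(\bar z)}-g_2(z)\overline{g_2(\bar z)}
\]
has no jump. It vanishes at infinity, so it is zero. On the imaginary axis $\bar z=-z$, and the determinant equals $\pm(|g_1|^2+|g_2|^2)$. Thus $g=0$ on this axis, hence in the connected exterior of $\Gamma$, and hence everywhere.

The operator is therefore invertible, and $G$ depends smoothly on $(y,\tau)$. Liouville's theorem gives $\det G=1$, and uniqueness gives $G$ both symmetries of $J$. As $y\to+\infty$ we have $J\to I$, so $G\to I$.

{\em The equation.} Outside $\Gamma$ define
\[
U=(G_y+GU_0)G^{-1},\qquad V=(G_\tau+GV_0)G^{-1}.
\]
On $D_j$ we have $V_0=c_jU_0$. By (\ref{S}) and (\ref{Peq}), $U$ and $V$ continue holomorphically into $D_j$ as
\[
\Big(G_y+GS\begin{pmatrix}0&1\\q_j-E&0\end{pmatrix}S^{-1}\Big)G^{-1}
\quad\text{and}\quad (G_\tau+GSA_jS^{-1})G^{-1}.
\]
By symmetry they continue into $-D_j$. So $U$ is rational with its only pole at $0$, and $V$ is a quadratic polynomial. The matrix $G(0)$ is diagonal and $G(\infty)=I$. Together with the symmetries, this shows that $U$ has the form (\ref{lax}) for some function $m$, and that
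\[
V=\ri(\tfrac14z^2+h)\sigma_3+\tfrac12zM(w),\qquad w=1+(G_1)_{12},
\]
for some real function $h$. Since $G_\tau G^{-1}=O(1/z)$, we have $\operatorname{tr}V^2=\operatorname{tr}V_0^2+O(z)$. The coefficient of $z^2$ gives $2h=|w|^2+a-1$. The matrix $G\exp(yU_0+\tau V_0)$ solves both linear equations. Hence $U_\tau-V_y+[U,V]=0$, and Eq.~(\ref{fln}) follows.

{\em Injectivity.} Suppose that two pairs give the same $w$, hence the same $U$. Use common contours and mark the second pair by $*$. Outside $\Gamma$,
\[
G^{-1}G^*=\ue^{yU_0}C(z)\ue^{-yU_0},
\]
with $C$ independent of $y$. For imaginary $z$ the matrix $\ue^{yU_0}$ is unitary, so letting $y\to+\infty$ gives $C=I$. Thus $G_{\rm out}=G^*_{\rm out}$, and $P_j^*P_j^{-1}$ continues holomorphically into $\Omega_j$. It is then constant in $E$, and equals its value at infinity, which is lower triangular with unit diagonal. The first rows of $P_j$ and $P_j^*$ therefore agree, so $f_j=f_j^*$ and $q_j=q_j^*$.
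\end{proof}

On the range of $\mathcal M$, the FL evolution is thus conjugate to two uncoupled flows of the KdV hierarchy.

\section{Multiple scales analysis with error bounds}

We now introduce the slow variables and the constants
\[
X_\pm=\eps\Big(y+\frac{z_\pm^2}2\tau\Big),\qquad
T_\pm=\pm\frac{z_\pm^4}{8b}\,\eps^3\tau,\qquad \alpha_\pm=\pm\frac{z_\pm^2}{2b}.
\]
The small parameter of Ref.~\cite{horikis} corresponds to our $\eps^2$. We write $\|\cdot\|_r$ for the $H^r$ norm in the variable $X=\eps y$, with $r\ge1$ an integer. It dominates the supremum norm.

Let $Q_\pm(X,T)$ be real Schwartz solutions of
\begin{equation}
Q_T=6QQ_X-Q_{XXX}.
\label{kdv}
\end{equation}
For $w=\rho\,\ue^{\ri\phi}$, the relative error of the KdV approximation is
\[
\mathcal E_r(\tau)=\Big\|\frac{\rho-1}{\eps^2}-\sum_j\frac{z_j\alpha_j}2Q_j(X_j,T_j)\Big\|_r
+\Big\|\frac{\phi_y}{\eps^2}-\sum_j\alpha_jQ_j(X_j,T_j)\Big\|_r .
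\]

\begin{theorem}\label{th2}
For any $Q_\pm$ and $r$ there are $C,\eps_0>0$ with the following property. For $0<\eps<\eps_0$, Eq.~(\ref{fln}) has a global smooth solution $w$ such that
\begin{equation}
\mathcal E_r(\tau)\le C(\eps^2+\eps^5|\tau|)\qquad\text{for all }\tau\in\mathbb R.
\label{main}
\end{equation}
If $a=-8\pm6\sqrt2$ and $Q_-=0$, then $\eps^5$ can be replaced by $\eps^7$.
\end{theorem}

Since $z_+\ne z_-$, any two Schwartz profiles for $(\rho-1)/\eps^2$ and $\phi_y/\eps^2$ can be matched at $\tau=0$ by a choice of $Q_\pm$.

The proof needs estimates that are uniform along all the flows. Fix the reflection coefficient $R_0$ of a real Schwartz potential, and numbers $N$ and $\kappa_0$. Let $\mathcal C$ be the class of real Schwartz potentials $Q(X)$ with $|R|\le|R_0|$ and at most $N$ eigenvalues, all with $\kappa_n\le\kappa_0$. This class is invariant under the flows. By (iii) it is bounded in every $H^r$.

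Put $K=\eps^{-1/2}$, and let $\mathcal C_\eps$ consist of those $Q\in\mathcal C$ with $\operatorname{supp}R\subset[-K,K]$. Below, $\eps$ is small. The symbol $O(\cdot)$ refers to $\|\cdot\|_r$ for any fixed $r$, and $O_\infty(\cdot)$ to the supremum norm. Constants are uniform over $\mathcal C$.

\begin{lemma}\label{lem2}
Let $Q\in\mathcal C$.
\begin{enumerate}
\item[(a)] $\sup_X|\int_X^\infty Q|\le C$.
\item[(b)] Let $\tilde Q\in\mathcal C_\eps$ be obtained by replacing $R$ with $\chi(k/K)R$. Here $\chi$ is a fixed cutoff as in (ii), supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. Then for every $l$,
\[
\|Q-\tilde Q\|_r\le C_l\,\eps^l(1+\|Q\|_{L^1}).
\]
\item[(c)] If $Q\in\mathcal C_\eps$ and $q=\eps^2Q(\eps y)$, then $v=f_y/f$ satisfies, for every $l_0$ and uniformly for $|p|$ bounded away from zero,
\[
v=\sum_{l=1}^{l_0}\frac{v_l}{(2\ri p)^l}+O(\eps^{l_0+2}).
\]
Here $v_1=q$, $v_2=-q_y$, and each $v_l=O(\eps^{l+1})$ is a differential polynomial in $q$.
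\end{enumerate}
\end{lemma}

\begin{proof}
We work with the Jost solutions of $Q$, in the variables $X$ and $k=p/\eps$.

(a) For real $h\in L^2(0,\infty)$, let $\hat h(k)=\int_0^\infty h(s)\ue^{\ri ks}ds$. The Marchenko operator $1+\mathcal F$ at the point $X$ has the quadratic form
\[
\mathcal B(h)=\frac1{2\pi}\int\big(|\hat h|^2+R\ue^{2\ri kX}\hat h^2\big)dk
+\sum_n\mu_n\ue^{-2\kappa_nX}\hat h(\ri\kappa_n)^2
\ge\frac1{2\pi}\int(1-|R|)|\hat h|^2dk .
\]
The Marchenko equation says that $(1+\mathcal F)^{-1}=(1+\mathcal K)^*(1+\mathcal K)$, where $1+\mathcal K$ is the transformation operator taking $\ue^{\ri kX}$ to $\psi$. Hence, for $\lambda>0$,
\begin{equation}
\Lambda(X):=2\lambda\,\ue^{2\lambda X}\int_X^\infty\psi(X',\ri\lambda)^2dX'
=2\lambda\sup_h\frac{\hat h(\ri\lambda)^2}{\mathcal B(h)}.
\label{var}
\end{equation}
For an upper bound, multiply $\hat h$ by the outer function of modulus $(1-|R|)^{1/2}$ and apply the Cauchy-Schwarz inequality. For a lower bound, take $\hat h=(\lambda-\ri k)^{-1}\prod(k-\ri\kappa_n)/(k+\ri\kappa_n)$. This gives
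\[
\Big(1+\frac{\|R\|_{L^1}}{\pi\lambda}\Big)^{-1}\prod_n\Big(\frac{\lambda-\kappa_n}{\lambda+\kappa_n}\Big)^2
\le\Lambda\le\exp\frac{\|\log(1-|R|)\|_{L^1}}{\pi\lambda}.
\]
As $\lambda\to\infty$ we have $\lambda(\Lambda-1)\to\int_X^\infty Q$, and (a) follows.

(b) Let $\delta=\sup_{|k|\ge K/2}|R_0|/(1-|R_0|)$, which decays faster than any power of $\eps$. Then $|\tilde{\mathcal B}-\mathcal B|\le\delta\mathcal B$. By (\ref{var}), $|\log\tilde\Lambda-\log\Lambda|\le2\delta$ for all $X$.

Fix $\lambda$ with $\lambda^2>2\sup|Q|$ throughout $\mathcal C$. Put $\omega=\psi_X/\psi$ and $H=\psi^2/\int_X^\infty\psi^2=2\lambda-(\log\Lambda)_X$. They satisfy
\[
\omega_X=Q+\lambda^2-\omega^2,\qquad H_X=2\omega H+H^2 .
\]
Comparison in the first equation gives $-2\lambda\le\omega\le-\lambda/2$, and then $\lambda\le H\le4\lambda$. So all derivatives of $H$ are uniformly bounded, and $Q$ is a smooth function of $H,H_X,H_{XX}$. By the Landau-Kolmogorov inequality, the first three derivatives of $\log\tilde\Lambda-\log\Lambda$ are bounded by $C\delta^{1/4}$. Thus $\sup|Q-\tilde Q|\le C\delta^{1/4}$.

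By (iii), $\|\tilde Q\|_{L^2}\le\|Q\|_{L^2}$. Therefore
\[
\|Q-\tilde Q\|_{L^2}^2\le2\int Q(Q-\tilde Q)\le C\delta^{1/4}\|Q\|_{L^1}.
\]
Interpolation with the uniform $H^{2r}$ bound proves (b).

(c) The function $v=f_X/f$ is holomorphic for $|k|>K$, vanishes at infinity, and solves
\begin{equation}
v_X=Q-2\ri kv-v^2 .
\label{ric}
\end{equation}
So its Laurent coefficients are the differential polynomials given by $v_1=Q$ and $v_{l+1}=-\partial_Xv_l-\sum_{i=1}^{l-1}v_iv_{l-i}$.

Take $|k|=2K$ with $\im k>0$. Let $\mathcal L$ be the Dirichlet operator $-\partial_s^2+Q(X+s)$ on $s>0$, and let $e(s)=Q(X+s)\ue^{\ri ks}$. The spectrum of $\mathcal L$ lies in $[-K^2,\infty)$, at distance at least $K\im k$ from $k^2$. We have $\psi(X+s)/\psi(X)=\ue^{\ri ks}-(\mathcal L-k^2)^{-1}e$, and integration by parts gives
\[
v=-\int_0^\infty e\,\ue^{\ri ks}ds+\int_0^\infty e\,(\mathcal L-k^2)^{-1}e\,ds .
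\]
Consequently
\[
|v|\le\int_0^\infty\Big(|Q|+\frac{Q^2}{K\im k}\Big)(X+s)\,\ue^{-2s\im k}ds,
\qquad \|v\|_{L^2}+\|v\|_{L^\infty}\le\frac{CK}{(\im k)^2}.
\]
The last bound also holds for $\im k<0$, by the same argument for $\tilde\psi$ on the left half-line.

On this circle $|1-4K^2/k^2|=|\im k|/K$. Apply the maximum principle to $(1-4K^2/k^2)^2v$, first on bounded intervals of $X$. It gives $\|v\|_{L^2}+\|v\|_{L^\infty}\le C$ for $|k|\ge3K$. By (\ref{ric}), $\|v\|_r\le CK^r$ on $|k|=3K$. Cauchy's estimate then yields $\|v_l\|_r\le CK^r(6K)^l$.

For $|k|\ge\mathrm{const}/\eps$ we have $K/|k|\le C\eps^{1/2}$. A sufficiently remote tail of the Laurent series is therefore smaller than any prescribed power of $\eps$. The finitely many earlier coefficients are uniformly bounded, because $\mathcal C$ is bounded in every Sobolev space. Rescaling proves (c).
\end{proof}

We can now expand the exact reduction.

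\begin{lemma}\label{lem3}
Let $q_j=\eps^2Q_j(\eps y)$ with $Q_j\in\mathcal C_\eps$. Then $\mathcal M(q_+,q_-)=\rho\,\ue^{\ri\phi}$, where
\[
\rho=1+\sum_j\frac{z_j\alpha_j}2q_j+O(\eps^4),\qquad
\phi_y=\sum_j\alpha_jq_j+O(\eps^4),
\]
and $\phi=-\sum_j\alpha_j\int_y^\infty q_j+O_\infty(\eps^3)$.
\end{lemma}

\begin{proof}
Since $\Sigma(q_j)\subset[-\eps,\eps]$, we may take each $\Omega_j$ to be a fixed small disc. We drop the index $j$ where possible. From (\ref{P}) and $\det P=1$,
\begin{equation}
f(p)f(-p)=\frac1d,\qquad
P=\tilde P\,\ue^{\ell L},\qquad
\tilde P=\frac1{\sqrt d}\begin{pmatrix}1&0\\v^e&d\end{pmatrix},
\label{split}
\end{equation}
where $d=1+v^o/\ri p$ and $\ell=(\log f)^o/\ri p$. Integrating the Riccati equation gives
\[
2\ri p\log f=-\int_y^\infty q-v+\int_y^\infty v^2,
\]
first for $\im p>0$ and then by analytic continuation. Lemma~\ref{lem2} now shows that, near $\partial\Omega$,
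\begin{gather}
\tilde P=I+\frac1{4E}\begin{pmatrix}q&0\\q_y&-q\end{pmatrix}+O(\eps^4),\label{Pt}\\
\ell=\frac1{2E}\int_y^\infty q+O_\infty(\eps^3)=O_\infty(\eps),\qquad
\ell_y=-\frac q{2E}+O(\eps^4).\label{ell}
\end{gather}

The factor containing $\ell$ can be removed exactly. In the $\zeta$-plane, let
\[
\eta(\zeta)=-\sum_j\frac1{2\pi\ri}\oint_{\zeta_j(\partial\Omega_j)}\frac{\ell_j(\zeta')}{\zeta'-\zeta}\,d\zeta' .
\]
Then $\eta_{\rm out}-\eta_{\rm in}=\ell_j$, and $\eta$ is real on the real axis. It is $O_\infty(\eps)$ together with its $X$-derivatives. Since $\eta$ vanishes at $\zeta=\infty$, the matrix $\eta U_0$ is regular at $z=0$. Hence
\[
\tilde G=\ue^{\ri\eta(0)\sigma_3/2}\,G\,\ue^{-\eta U_0}
\]
solves a problem of the form (\ref{rh}), with jump
\[
I+\Delta=S\,\ue^{\eta_{\rm in}L}\tilde P\,\ue^{-\eta_{\rm in}L}S^{-1}\quad\text{on }\partial D_j .
\]
Because $U_0$ commutes with $V_0$, comparing the coefficients of $z$ in $GV_0G^{-1}$ gives
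\begin{equation}
w=\ue^{-\ri\eta(0)}\big(1+(\tilde G_1)_{12}\big).
\label{wfact}
\end{equation}

By (\ref{Pt}),
\[
S^{-1}\Delta S=\frac1{4E}\left[q\sigma_3+\begin{pmatrix}0&-2\eta_{\rm in}q\\q_y-2E\eta_{\rm in}q&0\end{pmatrix}\right]+O(\eps^4).
\]
In particular $\Delta=O(\eps^2)$. The Neumann series in $L^2(\Gamma;H^r)$ gives
\[
\tilde G_1=\frac1{2\pi\ri}\oint_\Gamma\Delta\,dz+O(\eps^4).
\]
The domains $D_j$ and $-D_j$ contribute equally to the $(1,2)$ entry. The displayed terms of $\Delta$ have a simple pole at $z_j$, where $dE/dz=\pm2b/z_\pm^3$. We have $S\sigma_3S^{-1}=\sigma_1$. Conjugation by $S(z_j)$ sends any real off-diagonal matrix to one whose $(1,2)$ entry is imaginary. Therefore
\[
(\tilde G_1)_{12}=\sum_j\frac{z_j\alpha_j}2q_j+\ri\mathcal R+O(\eps^4),
\]
with $\mathcal R$ real and $O(\eps^3)$. With (\ref{wfact}), this proves the formula for $\rho$ and shows that $\phi=-\eta(0)+O(\eps^3)$.

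It remains to compute $\eta(0)$ and its $y$-derivative from (\ref{ell}) by residues, using $dE/d\zeta=\mp b$ at $\zeta=z_\pm^{-2}$. Since $\partial_y=\eps\partial_X$ and $r$ is arbitrary, both formulas for the phase follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
For each $j$, choose a class $\mathcal C$ containing $Q_j(\cdot,0)$. Let $\tilde Q_j$ be the solution of Eq.~(\ref{kdv}) whose initial data are truncated as in Lemma~\ref{lem2}(b). By (i), $\tilde Q_j(\cdot,T)$ is the truncation of $Q_j(\cdot,T)$ for every $T$. Equation~(\ref{kdv}) gives
\[
\frac d{dT}\int X^2Q^2=\int X(6QQ_{XX}-8Q^3)\le C\|XQ\|_{L^2},
\]
and the same bound holds backward in time. Hence $\|Q_j(T)\|_{L^1}\le C(1+|T|)$, and
\begin{equation}
\|Q_j(T)-\tilde Q_j(T)\|_r\le C\eps^4(1+|T|).
\label{trunc}
\end{equation}

Let $q_j$ evolve from $\eps^2\tilde Q_j(\eps y,0)$ by the flow with symbol $c_j$. By Theorem~\ref{th1}, $w=\mathcal M(q_+,q_-)$ is a global solution, and Lemma~\ref{lem3} applies uniformly in $\tau$.

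Write $c_j(E)=c_j(0)+c_j'(0)E+\tilde c_j(E)$. By (\ref{cder}), the first two terms generate $\eps^2\tilde Q_j(X_j,T_j)$. Since the flows commute, $q_j(\cdot,\tau)$ is reached from this potential by the flow with symbol $\tilde c_j$, run from $s=0$ to $s=\tau$. Along that flow the rescaled potential stays in $\mathcal C_\eps$. By (\ref{split}) and Lemma~\ref{lem2}(c), on $\partial\Omega_j$ the product $f(p)f(-p)$ is a polynomial of degree two in $1/E$, plus $O(\eps^6)$. The symbol $\tilde c_j$ has at least a double zero at $0$, so the polynomial contributes nothing to (\ref{hier}). Thus $q_s=\partial_yO(\eps^6)=O(\eps^7)$, uniformly in $s$, and
\[
\|\eps^{-2}q_j(\cdot,\tau)-\tilde Q_j(X_j,T_j)\|_r\le C\eps^5|\tau| .
\]
Together with (\ref{trunc}) and Lemma~\ref{lem3}, this proves (\ref{main}).

By (\ref{cder}), $c_+''(0)=0$ exactly when $4b=(1-b)^2$, that is, when $a=-8\pm6\sqrt2$. Then $\tilde c_+$ has a triple zero. Expanding $f(p)f(-p)$ one term further gives $q_s=O(\eps^9)$, which proves the last assertion.
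\end{proof}

\section{Soliton solutions}

Suppose that one potential is zero and the other is
\begin{equation}
q_j=-2\kappa^2\sech^2\big[\kappa\big(y+c_j(-\kappa^2)\tau\big)\big],\qquad 0<\kappa<b/2|a| .
\label{sol}
\end{equation}
Theorem~\ref{th1} turns it into an exact travelling wave. Exact solitary waves and multisolitons are already known in closed form \cite{veks,matsuno}. Our interest here is in how well KdV approximates them.

First, these waves show that the estimate (\ref{main}) is attained. For $Q_j=-2\sech^2(X-4T)$, the proof of Theorem~\ref{th2} produces (\ref{sol}) with $\kappa=\eps$. In the variable $X$, it is displaced from the KdV soliton by $\eps\,\tilde c_j(-\eps^2)\tau\sim\frac12c_j''(0)\eps^5\tau$. If $c_j''(0)\ne0$, Lemma~\ref{lem3} gives
\[
\mathcal E_r(\tau)\ge C^{-1}\min(1,\eps^5|\tau|)-C\eps^2 .
\]
By (\ref{cder}), $c_-''(0)>0$ always, and $c_+'''(0)>0$ whenever $c_+''(0)=0$. On the two special backgrounds, the lower bound for $j=+$ therefore holds with $\eps^7$. So both time scales in Theorem~\ref{th2} are optimal for the solutions constructed in its proof.

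For solitons the drift can be removed by a small change of widths.

\begin{corollary}\label{cor}
If $Q_\pm$ are KdV multisolitons, then for small $\eps$ there is a global smooth solution of Eq.~(\ref{fln}) with $\sup_{\tau\in\mathbb R}\mathcal E_r(\tau)\le C\eps^2$.
\end{corollary}

\begin{proof}
A multisoliton has the form
\[
Q=-2\partial_X^2\log\sum_{\mathcal I}A_{\mathcal I}\prod_{n\in\mathcal I}\ue^{-2\kappa_n(X-x_n)},\qquad
A_{\mathcal I}=\prod_{\substack{n,l\in\mathcal I\\ n<l}}\Big(\frac{\kappa_n-\kappa_l}{\kappa_n+\kappa_l}\Big)^2,
\]
where $\mathcal I$ runs over the subsets of $\{1,\dots,N\}$ and $dx_n/dT=4\kappa_n^2$. Since $c_j'(0)\ne0$, the equation
\[
c_j(-\eps^2\tilde\kappa_n^2)=c_j(0)-c_j'(0)\eps^2\kappa_n^2
\]
has a solution with $|\tilde\kappa_n-\kappa_n|\le C\eps^2$. Build $q_j$ from the widths $\tilde\kappa_n$ and the same initial centres. Under the flow with symbol $c_j$, its centres agree with those of $Q_j(X_j,T_j)$ for all time. By Lemma~\ref{lem3}, it remains to bound $\|\partial_{\kappa_n}Q\|_r$ uniformly in the centres.

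Normalize the terms of the sum to a probability distribution on the subsets $\mathcal I$. The $A_{\mathcal I}$ are bounded above and below. So the event $l\in\mathcal I$ has probability within $C\ue^{-2\kappa_l|X-x_l|}$ of $0$ or $1$. The same quantity bounds each joint cumulant, of order at least two, of its indicator with bounded functions of $\mathcal I$. Every $X$-derivative of $\partial_{\kappa_n}Q$ is a finite sum of such cumulants. The only unbounded coefficient is $X-x_n$, and it accompanies the indicator of $n\in\mathcal I$. These derivatives are therefore bounded by
\[
C\sum_l(1+|X-x_l|)\,\ue^{-2\kappa_l|X-x_l|},
\]
whose $L^2$ norm is bounded independently of the centres.
\end{proof}

For a single soliton, Lemma~\ref{lem3} also controls the phase. With $\xi=\kappa(X_j-4\kappa^2T_j)$, we obtain an exact solution satisfying, uniformly on $\mathbb R^2$,
\[
\rho=1-z_j\alpha_j\eps^2\kappa^2\sech^2\xi+O_\infty(\eps^4),\qquad
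\phi=2\alpha_j\eps\kappa(1-\tanh\xi)+O_\infty(\eps^3).
\]
Up to a constant phase, the leading terms are the approximate soliton of Ref.~\cite{horikis}. They are thus valid for all time. (In the KdV equation printed there, the coefficient of the time derivative should read $4\rho_0^2(\sigma c+\nu\rho_0^2)$, as its soliton formula requires.) In the original variables the two sound speeds are $-\sigma\nu\rho_0^2z_\pm$. There are two cases.

\begin{enumerate}
\item {\em Defocusing, $a<0$.} Here $z_-<0<z_+$, and $z_j\alpha_j>0$ for both $j$. Both families are dark, and they travel in opposite directions.
\item {\em Focusing, $0<a<1/2$.} Here $0<z_-<z_+$. The faster family is dark and the slower one is antidark. They travel in the same direction.
\end{enumerate}

In either case Corollary~\ref{cor} covers any number of solitons of both families, including their collisions.

\section{Conclusions}

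On a stable continuous wave, the FL equation contains two uncoupled flows of the KdV hierarchy as an exact subsystem. The formal reduction of Ref.~\cite{horikis} is the leading term of this correspondence. Because the higher flows commute with KdV, they produce an error that grows only linearly in time. This gives the time scale $\eps^{-5}$ for every Schwartz KdV solution, and $\eps^{-7}$ for one wave on two special backgrounds.

Two questions remain. Theorem~\ref{th2} provides, for each pair of KdV solutions, an exact FL solution that follows them; we have not proved the same bound for every solution with nearby initial data. Also, our constants degenerate at the stability threshold $a=1/2$, where $z_+$ and $z_-$ merge and a different reduction is needed.

\end{document}
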